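\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\relint}{relint}

\title{When is a logarithmic Voronoi cell a polytope?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study when the logarithmic Voronoi cells of a discrete statistical model are polytopes. The cells of a smooth model equal its log-normal polytopes if and only if the geometric mean of any two points of the model is dominated by a third. For every semialgebraic model, the cell of a general point is semialgebraic if and only if it is a polytope, and its boundary is transcendental away from its facets. This holds at every point of a curve, but it can fail at special points of a smooth surface. We also characterize the semialgebraic cells at arbitrary points, including singular ones. Finally, we show that facets of general cells have only three possible sources. As a consequence, general cells have no facets for general complete intersections of codimension at least two and degrees at least three, or for mixtures of two binomial distributions with at least five trials.
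\end{abstract}

\section{Introduction}

Let $\M$ be a statistical model in the open probability simplex $\Delta_{n-1}\subset\R^n$. Given data $u\in\Delta_{n-1}$, a maximum likelihood estimate (MLE) is a point of $\M$ at which $\ell_u(q)=\sum_i u_i\log q_i$ is largest. Sorting the data by their estimates divides the simplex into the \textit{logarithmic Voronoi cells}
\[
V(p)=\log\mathrm{Vor}_\M(p)=\{u\in\Delta_{n-1}:\ell_u(p)\ge \ell_u(q)\text{ for all }q\in\M\}.
\]
These convex sets were introduced by Alexandr and Heaton \cite{AH}, who proved that they are polytopes for finite models, smooth models of ML degree one, linear models and toric models. They asked whether the boundaries of other cells are algebraic or transcendental, and what happens at singular points. Linear models were studied further in \cite{A24}, and squared linear models in \cite{FSW}. Recently Alexandr \cite{A26} gave two examples of transcendence, both for plane curves. One is a segment with a transcendental endpoint, and the other is a non-algebraic arc in the boundary of the cell of a cusp. To our knowledge, no cell of a smooth point had been proved to be non-semialgebraic.

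In this article we treat all semialgebraic models. We find that a general cell is either a polytope or not semialgebraic at all. This is special to the discrete likelihood. Curved semialgebraic cells occur at general points both for the Euclidean distance \cite{CRSW} and for Gaussian models \cite{AHo}.

As an example, choose one of two biased coins at random, toss it $N$ times, and count the heads. The resulting model consists of the mixtures
\[
(1-\varepsilon)\Bin(N,\theta_1)+\varepsilon\Bin(N,\theta_2)\in\Delta_N .
\]
For $N\le 4$ the cells of its smooth points are polytopes. For $N=5$, a numerical computation in \cite[Section 4]{AH} shows a cell with a curved boundary. We prove that for every $N\ge5$ a general cell either fills its log-normal polytope, or has a boundary of which no open piece inside the simplex is algebraic. Moreover, the second case occurs on a nonempty open set.

Section \ref{sec:prelim} fixes notation and derives our main tool from a theorem of Ax. In Section \ref{sec:normal} we replace the sufficient conditions of \cite{AH} by a necessary and sufficient condition for the cells to equal the log-normal polytopes (Theorem \ref{thm:motzkin}). Section \ref{sec:boundary} addresses the two questions above. Theorem \ref{thm:every} characterizes the semialgebraic cells at arbitrary points. Our main result, Theorem \ref{thm:main}, states that at general points, and at all points of a curve, the boundary is transcendental away from its facets. Example \ref{ex:cone} shows that the word ``general'' cannot be removed in dimension two. In Section \ref{sec:facets} we classify the facets of general cells (Theorem \ref{thm:facets}) and identify the only polytope that such a cell can be (Corollary \ref{cor:Q}). We apply this to curves and also treat complete intersections. Section \ref{sec:mix} is devoted to the coin example.

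\section{Preliminaries}\label{sec:prelim}

We write $\Delta=\Delta_{n-1}$. Products, quotients, powers, logarithms and inequalities of vectors are taken coordinatewise, and $\cdot$ is the inner product. A \textit{model} is a nonempty set $\M$ that is closed in $\Delta$. This loses nothing, since passing to the closure does not change the cell of any point. We ignore the boundary of the simplex throughout. Thus closures are taken in $\Delta$, and a \textit{polytope} is the intersection of $\Delta$ with finitely many closed halfspaces.

For distinct $p,q\in\Delta$, the \textit{bisector} of $p$ and $q$ is the hyperplane $\log(q/p)^\perp$. It contains neither point, because
\begin{equation}\label{eq:gibbs}
p\cdot\log(q/p)<0<q\cdot\log(q/p).
\end{equation}
If $u\in V(p)$ has a second MLE $q\ne p$, we call $q$ a \textit{rival} of $p$ at $u$.

\begin{lemma}\label{lem:stable}
Every $u\in\Delta$ has an MLE. If $p$ is the only MLE of $u$, and $O$ is a neighborhood of $p$ in $\M$, then all MLEs of all data near $u$ lie in $O$.
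\end{lemma}

\begin{proof}
Fix $p_0\in\M$. If $\ell_{u'}(q)\ge\ell_{u'}(p_0)$, then $u'_i\log q_i\ge\ell_{u'}(p_0)$ for each $i$. So, as $u'$ ranges over a compact subset of $\Delta$, these $q$ stay in a compact subset of $\M$. This gives existence. The second claim follows because a limit of MLEs of data converging to $u$ is an MLE of $u$.
\end{proof}

For a point $q$ of a submanifold $S\subset\Delta$, put
\[
T_q=\{v/q: v\text{ is tangent to $S$ at }q\},\qquad L_q=T_q^\perp,\qquad P(q)=L_q\cap\Delta .
\]
Then $q\in L_q$, and $q$ is a critical point of $\ell_u|_S$ exactly when $u\in L_q$. If $S$ is open in $\M$, then $L_q$ and $P(q)$ are the \textit{log-normal space} and the \textit{log-normal polytope} of \cite{AH}. A model is \textit{smooth} if it is a $C^1$ submanifold of $\Delta$.

When $\M$ is semialgebraic, we fix a stratification of $\M$ into finitely many connected Nash manifolds, that is, semialgebraic real analytic manifolds \cite[Chapter 9]{BCR}. We then define $T_q$ and $L_q$ using the stratum of $q$. An MLE $q$ of $u$ always satisfies $u\in L_q$. The strata that are open in $\M$ have dense union.

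The cells are \textit{definable}, by which we mean definable in the real field with exponentiation. This structure is o-minimal \cite{Wilkie}. A definable set can be partitioned into finitely many connected analytic manifolds, on each of which finitely many given definable maps are analytic \cite{DM}. We also use definable choice and the formula for the dimensions of fibres \cite{vdD}. A statement holds for \textit{general} $p$ if it holds outside a nowhere dense definable set.

Being a rival is not a semialgebraic condition, but rivals can be chosen from a finite semialgebraic list.

\begin{lemma}\label{lem:select}
Let $\M$ be semialgebraic. There are finitely many semialgebraic maps $q_j(p,u)\in\M\setminus\{p\}$, defined on subsets of $\M\times\Delta$, such that whenever $p$ has a rival at $u$, one of the points $q_j(p,u)$ is a rival.
\end{lemma}

\begin{proof}
Take a cylindrical cell decomposition of $\{(p,u,q)\in\M\times\Delta\times\M: q\neq p,\ u\in L_q\}$ such that $q$ stays in one stratum on each cell. Choose a semialgebraic section $q_j(p,u)$ of each cell. The fibre of a cell over $(p,u)$ is a connected semialgebraic set of critical points of $\ell_u$ on one stratum, so $\ell_u$ is constant on it. If the fibre contains a rival, then $q_j(p,u)$ is therefore a rival too.
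\end{proof}

Our source of transcendence is the following special case of \cite[Theorem 3]{Ax}.

\begin{theorem}[Ax]\label{thm:ax}
Let $x_1,\dots,x_r$ be real analytic functions on a connected open subset of $\R^a$ that are $\Q$-linearly independent modulo constants. If their Jacobian matrix has generic rank $\rho$, then $\trdeg_\R\R(x_1,\dots,x_r,e^{x_1},\dots,e^{x_r})\ge r+\rho$.
\end{theorem}

\begin{lemma}\label{lem:log}
Let $A$ be a connected analytic submanifold of dimension $a$ in a Euclidean space, contained in a semialgebraic set $Y$ of dimension at most $a+e$. Let $g:Y\to\R^n_{>0}$ and $\Lambda:Y\to\mathrm{Gr}(k,\R^n)$ be semialgebraic maps that are analytic on $A$. Suppose that $\log g(y)\perp\Lambda(y)$ for all $y\in A$. Then there is a linear subspace $W\supset\log g(A)$ such that
\[
\dim\big(\Lambda(y)\cap W^\perp\big)\ge k-e\qquad\text{for all }y\in A.
\]
Moreover, $\log g(A)$ lies in a translate of a subspace $W_0\subset W$ spanned by rational vectors. In particular, if $e=0$, then $\log g(y')\perp\Lambda(y)$ for all $y,y'\in A$.
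\end{lemma}

\begin{proof}
We work in the fraction field of the analytic functions on a connected chart of $A$. Let $\Pi$ be the matrix of orthogonal projection onto $\Lambda$. Let $K$ be generated over $\R$ by the entries of $y$, $g$ and $\Pi$. These are semialgebraic functions on $Y$, so $\trdeg_\R K\le a+e$. Among the coordinates of $\log g$, choose a maximal set $x_1,\dots,x_r$ that is $\Q$-linearly independent modulo constants. Then
\[
\log g=c_0+x_1c_1+\dots+x_rc_r,\qquad c_0\in\R^n,\quad c_1,\dots,c_r\in\Q^n,
\]
and this identity holds on all of $A$. Put $W=\spn(c_0,\dots,c_r)$ and $W_0=\spn(c_1,\dots,c_r)$.

Let $\rho$ be the generic rank of the Jacobian of $x=(x_1,\dots,x_r)$. Choose $a-\rho$ coordinates of $y$ whose differentials are independent modulo the $dx_j$. They are algebraically independent over $\R(x,e^x)$. Theorem \ref{thm:ax} gives $\trdeg_\R K(x)\ge r+a$, and hence $\trdeg_K K(x)\ge r-e$.

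Each vector $\lambda$ in the $K$-span of the columns of $\Pi$ gives a linear relation
\[
\lambda\cdot c_0+(\lambda\cdot c_1)x_1+\dots+(\lambda\cdot c_r)x_r=0
\]
over $K$. So the map $\lambda\mapsto(\lambda\cdot c_1,\dots,\lambda\cdot c_r)$ has rank at most $e$, and its kernel is also orthogonal to $c_0$. Therefore the minors of size $e+1$ of $(c_0,\dots,c_r)^T\Pi$ vanish on the chart, and hence on $A$.
\end{proof}

\section{Logarithmic Voronoi cells and log-normal polytopes}\label{sec:normal}

By the theorem of Bunt and Motzkin, a closed set in Euclidean space has unique nearest points if and only if it is convex. Versions for Bregman distances were proved in \cite{BWYY}. They do not cover the second argument of the Kullback--Leibler divergence, for which a description is asked for in \cite[Section 3]{BMW}. Convexity and log-convexity are classical sufficient conditions; see \cite{CM}. On the simplex, the exact condition is the following.

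\begin{theorem}\label{thm:motzkin}
For any model $\M$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $p,q\in\M$ there is $r\in\M$ with $r\ge\sqrt{pq}$.
\item[(b)] Every $u\in\Delta$ has exactly one MLE.
\end{enumerate}
If $\M$ is smooth, they are also equivalent to
\begin{enumerate}
\item[(c)] $V(p)=P(p)$ for all $p\in\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). If $p\ne q$, then $\sum_i\sqrt{p_iq_i}<1$, so $r\neq\sqrt{pq}$. Hence $\ell_u(r)>\frac12(\ell_u(p)+\ell_u(q))$, and $p,q$ cannot both be MLEs.

(b)$\Rightarrow$(a). As in standard proofs of Motzkin's theorem, we differentiate a support function. Let $\Phi(u)$ be the MLE, which is continuous by Lemma \ref{lem:stable}, and let $h(u)=\ell_u(\Phi(u))$. The difference $h(u')-h(u)$ lies between $(u'-u)\cdot\log\Phi(u)$ and $(u'-u)\cdot\log\Phi(u')$. So $h$ is differentiable on $\Delta$, with differential $\log\Phi(u)$. Put $z=\log\sqrt{pq}$, and note that $h(u)\ge u\cdot z$. For $\varepsilon>0$, the function
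\[
h(u)-u\cdot z-\varepsilon\sum_i\log u_i
\]
tends to infinity at the boundary of the simplex, so it has a minimizer $u\in\Delta$. There $\log\Phi(u)-z-\varepsilon/u=\nu\one$ for some $\nu\in\R$. The inner product with $u$ gives $\nu=h(u)-u\cdot z-n\varepsilon\ge-n\varepsilon$. Thus $\Phi(u)\ge e^{-n\varepsilon}\sqrt{pq}$. As $\varepsilon\to0$, these points stay in a compact subset of $\M$, and any limit point is the required $r$.

(a)$\Rightarrow$(c). We always have $V(p)\subset P(p)$. Let $u\in P(p)$ and $q\in\M$. Applying (a) repeatedly gives points $r_t\in\M$ with $r_t\ge p^{1-t}q^t$ for $t=\frac12,\frac14,\dots$. The coordinates of $r_t-p$ are bounded below by a constant multiple of $-t$ and sum to zero. So $|r_t-p|=O(t)$. Since $p$ is a critical point of $\ell_u$,
\[
t\big(\ell_u(q)-\ell_u(p)\big)\le\ell_u(r_t)-\ell_u(p)=o(t).
\]
Hence $\ell_u(q)\le\ell_u(p)$.

(c)$\Rightarrow$(b). Suppose $q$ is a rival of $p$ at $u$. For small $\varepsilon>0$ the point $u'=u+\varepsilon(u-p)$ lies in $P(p)$. But $u'\cdot\log(q/p)>0$ by (\ref{eq:gibbs}), so $u'\notin V(p)$.
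\end{proof}

\begin{example}
For a linear model, take $r=(p+q)/2$. For a toric model, take $\sqrt{pq}$ and rescale it to have sum one. This recovers the corresponding theorems of \cite{AH}. Between them lie the models $\{p\in\Delta:p^\alpha\in E\}$, where $E$ is a linear subspace and $0<\alpha\le1$. The power mean $((p^\alpha+q^\alpha)/2)^{1/\alpha}$ lies between the geometric and arithmetic means, so its rescaling satisfies (a). The cells of all these models are polytopes.
\end{example}

\begin{remark}\label{rem:open}
On a smooth model, $V(p)\ne P(p)$ is an open condition on $p$. Indeed, it says that $\ell_u(q)>\ell_u(p)$ for some $u\in P(p)$ and $q\in\M$, and $L_p$ is continuous in $p$. So if (a) fails, then $V(p)\neq P(p)$ on a nonempty open set. This happens whenever $\M$ is disconnected or has a compact component of positive dimension, because then $\ell_u$ has more than one critical point.
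\end{remark}

\section{Logarithmic Voronoi cells with algebraic boundary}\label{sec:boundary}

From now on $\M$ is semialgebraic. We first separate the local constraints on a cell from the global ones.

\begin{definition}
The \textit{local cell} of $p\in\M$ is
\[
C(p)=\Big\{u\in\Delta:\limsup_{q\to p,\ q\in\M\setminus\{p\}}\frac{\ell_u(q)-\ell_u(p)}{|q-p|^2}\le0\Big\},
\]
with $C(p)=\Delta$ if $p$ is isolated. We write $A_p$ for its affine span.
\end{definition}

The local cell is convex and contains $V(p)$. It is semialgebraic, because $\ell_u$ may be replaced by its quadratic Taylor polynomial at $p$. Suppose $p$ lies in an open stratum. For $u\in L_p$, let $H_p(u)$ be the Hessian of $\ell_u|_\M$ at the critical point $p$. It is linear in $u$, and $H_p(p)$ is negative definite. In this case $C(p)$ is the spectrahedron $\{u\in P(p):H_p(u)\preceq0\}$, and $A_p\cap\Delta=P(p)$.

\begin{lemma}\label{lem:interior}
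The cell $V(p)$ has nonempty interior in $A_p$. This interior contains every $u\in V(p)\cap\relint C(p)$ at which $p$ has no rival.
\end{lemma}

\begin{proof}
Let $u\in\relint C(p)$. Then $u=(1-s)v+sp$ for some $v\in C(p)$ and $0<s<1$. Near $p$ we have $\ell_p(q)-\ell_p(p)\le-c|q-p|^2$ with $c>0$. So $p$ is a strict local maximizer of $\ell_u$ on $\M$. Apply this to the vertices of a small simplex around $u$ in $A_p$. We obtain a neighborhood $O$ of $p$ in $\M$ on which $p$ is the only maximizer of $\ell_{u'}$, for every $u'$ in that simplex. If $p$ is the only MLE of $u$, then Lemma \ref{lem:stable} shows that $u$ is interior to $V(p)$.

It remains to find one such point. For small $s>0$, the point $(1-s)p+su$ lies in $\relint C(p)$, and its MLEs lie in $O$ by Lemma \ref{lem:stable} applied to the data $p$. Its only MLE is therefore $p$.
\end{proof}

Let $\partial V(p)$ denote the boundary of $V(p)$ in $A_p\cap\Delta$. It is empty or a topological manifold of dimension $\dim A_p-1$. A \textit{facet} is a face of $V(p)$ of that dimension. In particular, faces lying in the boundary of the simplex do not count. We call a subset of $\partial V(p)$ \textit{transcendental} if it contains no nonempty open subset of $\partial V(p)$ that lies in a proper algebraic subset of $A_p$.

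\begin{prop}\label{prop:flat}
Let $R\subset A_p\cap\Delta$ be a convex semialgebraic set, open in $A_p$, whose closure contains $V(p)$. Suppose that $p$ has rivals at a dense set of points of $\partial V(p)\cap R$.
\begin{enumerate}
\item[(i)] Every connected Nash manifold that is open in $\partial V(p)\cap R$ lies in the bisector of $p$ and some $q\in\M$.
\item[(ii)] Away from the facets, $\partial V(p)\cap R$ is transcendental.
\item[(iii)] If $V(p)$ is semialgebraic, then it is the intersection of $\overline R$ with a polytope.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $B$ be such a manifold. On some nonempty connected open semialgebraic subset $B'\subset B$, each map $q_j(p,\cdot)$ of Lemma \ref{lem:select} is either analytic or nowhere defined. The zero sets of the finitely many analytic functions $u\cdot\log(q_j(p,u)/p)$ cover a dense subset of $B'$. Hence one of these functions vanishes identically. Apply Lemma \ref{lem:log} with $A=Y=B'$, $e=0$, $g(u)=q_j(p,u)/p$ and $\Lambda(u)=\R u$. It shows that $B'$ lies in the bisector of $p$ and $q_j(p,u_0)$, for any fixed $u_0\in B'$. So does $B$, by analyticity.

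(ii) Put $m=\dim A_p$. Suppose a nonempty open set $O\subset\partial V(p)\cap R$ lies in a proper algebraic subset of $A_p$, and stratify that subset. The strata of dimension at most $m-2$ cannot cover $O$. So $O$ meets a stratum of dimension $m-1$, and by invariance of domain it meets it in an open set. Thus $O$ contains a manifold $B$ as in (i). Then $B$ lies in a supporting hyperplane of $V(p)$, and hence in a facet.

(iii) Stratify $\partial V(p)\cap R$. The open strata have dense union, so by (i) the whole set lies in the bisectors of $p$ with finitely many points $q_1,\dots,q_l\in\M$. Let $V'$ be the set of $u\in\overline R$ with $u\cdot\log(q_j/p)\le0$ for all $j$. Clearly $V(p)\subset V'$. An interior point $u_0$ of $V(p)$ lies in $R$. It satisfies these inequalities strictly, since no bisector contains $p\in A_p$. If $u\in V'\setminus V(p)$, then the segment from $u_0$ to $u$ meets $\partial V(p)$ at a point other than $u$. That point lies in $R$ and on none of the bisectors, a contradiction.
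\end{proof}

Our first consequence needs no hypothesis on the point.

\begin{theorem}\label{thm:every}
Let $p$ be any point, smooth or singular, of a semialgebraic model. Away from the facets, $\partial V(p)\cap\relint C(p)$ is transcendental. The cell $V(p)$ is semialgebraic if and only if it is the intersection of $\overline{C(p)}$ with a polytope.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:interior}, Proposition \ref{prop:flat} applies with $R=\relint C(p)$. Conversely, the intersection of $\overline{C(p)}$ with a polytope is semialgebraic.
\end{proof}

Thus a curved algebraic piece of the boundary can only come from the local cell. We now show that at general points this does not happen either. The key step is an analogue, inside a single cell, of Bishop's theorem that points joined to a base point by two minimizing geodesics are dense in its cut locus \cite{Bishop}.

\begin{theorem}\label{thm:main}
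Every semialgebraic model $\M$ has a nowhere dense semialgebraic subset $Z$ such that the following hold for all $p\in\M\setminus Z$.
\begin{enumerate}
\item[(i)] Away from the facets, $\partial V(p)$ is transcendental.
\item[(ii)] The cell $V(p)$ is semialgebraic if and only if it is a polytope.
\item[(iii)] Every facet of $V(p)$ lies in the bisector of $p$ and a point of $\M$.
\end{enumerate}
If $\dim\M\le1$, then (i) and (ii) hold for all $p\in\M$.
\end{theorem}

\begin{proof}
We put the strata that are not open into $Z$. Fix an open stratum $U$ of dimension $d$, and let $k=n-1-d$. If $k=0$, the cells of $U$ are points, so assume $k\ge1$. By Proposition \ref{prop:flat} with $R=P(p)$, it suffices to show that $p$ has rivals at a dense set of points of $\partial V(p)$, for all $p\in U$ outside a semialgebraic set of dimension less than $d$.

Consider the Nash manifold
\[
\mathcal N=\{(p,u):p\in U,\ u\in P(p)\}
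\]
of dimension $n-1$, with the projection $\pi(p,u)=u$. Let $F\subset\mathcal N$ be the semialgebraic set where $H_p(u)$ is singular. Since $H_p(p)$ is definite, $\dim F\le n-2$. Partition $F$ into Nash manifolds on which $\pi$ has constant rank. Let $F'$ be the union of the pieces of dimension at most $n-3$. Add to $Z$ all $p$ for which the fibre $F'_p$ has dimension at least $k-1$. These points form a semialgebraic set of dimension at most $(n-3)-(k-1)=d-1$. For the remaining $p$, the set $F'_p$ is nowhere dense in $\partial V(p)$. We claim that $p$ has a rival at every $u\in\partial V(p)\setminus F'_p$.

If $(p,u)\notin F$, then $H_p(u)$ is negative definite. So $u\in\relint C(p)$, and Lemma \ref{lem:interior} gives a rival. Otherwise $(p,u)$ lies in a piece $G\subset F$ of dimension $n-2$. If $\pi|_G$ is not an immersion, then its fibre through $(p,u)$ contains a curve. This is a curve of critical points of $\ell_u$ through $p$. As $\ell_u$ is constant along it, we again find rivals.

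We finish by showing that $\pi|_G$ cannot be an immersion. Suppose it is. Choose coordinates $t\in\R^d$ on $U$ centered at $p$, and write $f(t,u)$ for the log-likelihood. Then $\mathcal N$ is cut out by $\partial_tf=0$. These $d$ equations have independent differentials with respect to $u\in\Delta$, because $\one\notin T_p$. Hence
\[
\ker d\pi=\{(v,0):H_p(u)v=0\}\qquad\text{at }(p,u).
\]
This space is nonzero and meets the tangent hyperplane of $G$ trivially. So it is spanned by a single vector $(v,0)$ with $|v|=1$, which is not tangent to $G$. Thus $0$ is a simple eigenvalue of $\partial_t^2f$ at $(p,u)$. It extends to an analytic eigenvalue function $\lambda$ on a neighborhood in $\mathcal N$, and $\lambda$ vanishes on $G$. Moving $u$ towards $p$, we find
\[
d\lambda(0,p-u)=v^T\big(H_p(p)-H_p(u)\big)v=v^TH_p(p)v<0 .
\]
So $\ker d\lambda$ is exactly the tangent hyperplane of $G$, and therefore
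\[
0\ne d\lambda(v,0)=\partial_t^3f(v,v,v).
\]
The function $s\mapsto f(sv,u)$ thus has vanishing first and second derivatives at $0$ and a nonzero third derivative. This contradicts $u\in V(p)$, and the claim follows.

Finally, let $\dim\M\le1$ and let $p$ be arbitrary. By Theorem \ref{thm:every}, it suffices to show that $\overline{C(p)}$ is a polytope. By Puiseux's theorem, $\M$ is near $p$ a finite union of half-branches $q(s)$, $s\ge0$, given by convergent power series with $q(0)=p$. On such a branch, write $\ell_u(q(s))-\ell_u(p)=\sum_{j\ge1}(u\cdot c_j)s^j$, and let $\nu$ be the order of $q(s)-p$. The condition defining $C(p)$ says that the first nonzero number among $u\cdot c_1,\dots,u\cdot c_{2\nu}$, if there is one, is negative. So $\overline{C(p)}$ is a convex finite union of polytopes, and hence a polytope.
\end{proof}

The exceptional set is needed as soon as $\dim\M=2$, even for smooth algebraic models.

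\begin{example}\label{ex:cone}
Consider the smooth quadric surface
\[
q(s,t)=\tfrac16(1+s,\ 1-s,\ 1+t,\ 1-t,\ 1+st,\ 1-st),\qquad |s|,|t|<1,
\]
and the uniform distribution $p=q(0,0)$. Then $L_p=\{u_1=u_2,\ u_3=u_4\}$. For $u\in P(p)$, the inequality $\log(1+z)\le z$ gives
\[
\ell_u(q(s,t))-\ell_u(p)\le-u_1s^2-u_3t^2+(u_5-u_6)st,
\]
and the two sides agree to second order. Hence
\[
V(p)=C(p)=\{u\in P(p):(u_5-u_6)^2\le4u_1u_3\}.
\]
This cell is semialgebraic and is not a polytope.
\end{example}

\section{Facets of general cells}\label{sec:facets}

By Theorem \ref{thm:main}, a general cell is a polytope exactly when its facets cover its boundary. A facet forces a strong relation between the tangent spaces at two points.

\begin{lemma}\label{lem:facet}
Let $p$ lie in an open stratum, and let $q$ be a rival of $p$ at a relative interior point of a facet $F$ of $V(p)$. Put $x=\log(q/p)$. Then $F$ spans $L_p\cap x^\perp$, and
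\begin{equation}\label{eq:facet}
L_p\cap x^\perp\subset L_q,\qquad\text{or equivalently,}\qquad T_q\subset T_p+\R x .
\end{equation}
\end{lemma}

\begin{proof}
The hyperplane $x^\perp$ supports $V(p)$ at a relative interior point of $F$, so it contains $F$. It does not contain $L_p$, by (\ref{eq:gibbs}). Comparing dimensions, $F$ spans $L_p\cap x^\perp$. The point $q$ is an MLE of every $u\in F$, so $F\subset L_q$.
\end{proof}

\begin{theorem}\label{thm:facets}
For every semialgebraic model $\M$ there are finitely many linear subspaces $W_1,\dots,W_m\subset\R^n$ with the following property. For general $p\in\M$, every facet of $V(p)$ lies in the bisector of $p$ and a point $q\in\M\setminus\{p\}$ of one of three kinds:
\begin{enumerate}
\item[] \textit{Parallel:} $L_p\subset L_q$.
\item[] \textit{Mirror:} $\log(q/p)\in W_j$, where $W_j$ is a line.
\item[] \textit{Slab:} $\log(q/p)\in W_j$, where $T_p\cap W_j$ is nonzero and has codimension at most two in $W_j$.
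\end{enumerate}
Each $W_j$ occurs in this way for all $p$ in a nonempty open subset of $\M$.
\end{theorem}

\begin{proof}
Let $U,d,k,\mathcal N$ and $Z$ be as in the proof of Theorem \ref{thm:main}. Let $\mathcal F\subset\mathcal N$ be the set of $(p,u)$ such that $p\notin Z$ and $u$ lies in the relative interior of a facet of $V(p)$. This set is definable, and its dimension is at most $d+k-1=n-2$. By Theorem \ref{thm:main}(iii) and Lemma \ref{lem:select}, at each point of $\mathcal F$ some $q_j(p,u)$ is a rival.

Partition $\mathcal F$ into finitely many connected definable analytic manifolds. We may arrange that on each of them a fixed map $q=q_j$ is a rival, is analytic, and stays in one stratum, and that $\dim(L_p\cap L_q)$ is constant. Over a general $p$, the pieces of dimension at most $n-3$ have fibres of dimension at most $k-2$. So every facet of a general cell meets a piece of dimension $n-2$. Fix such a piece $A$. Its projection to $U$ has dimension $d$, and hence contains an open set.

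Put $x=\log(q/p)$. By Lemma \ref{lem:facet}, either $L_p\subset L_q$ on all of $A$, which is the parallel case, or
\[
\Lambda:=L_p\cap L_q=L_p\cap x^\perp
\]
has dimension $k$ on all of $A$. In the latter case, $g=q/p$ and $\Lambda$ are semialgebraic maps on a semialgebraic subset of $\mathcal N$ containing $A$. Since $\dim\mathcal N=\dim A+1$, Lemma \ref{lem:log} applies with $e=1$. It gives a fixed subspace $W\supset x(A)$ with $\dim(L_p\cap W^\perp)\ge k-1$ on $A$. Taking orthogonal complements,
\begin{equation}\label{eq:slab}
\dim(T_p+W)\le d+2 .
\end{equation}
Equivalently, $T_p\cap W$ has codimension at most two in $W$. If $T_p\cap W\neq0$ on all of $A$, we are in the slab case.

Otherwise $T_p\cap W=0$ on an open subset of $A$. The differential $dx=d\log q-d\log p$ takes values in $T_p+T_q$, and also in $W$. By (\ref{eq:facet}), on that open subset it takes values in
\[
(T_p+\R x)\cap W=\R x .
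\]
So the line $\R x$ is locally constant there, and hence constant on $A$. Replacing $W$ by this line, we are in the mirror case.
\end{proof}

Conversely, points of the three kinds impose only finitely many inequalities. For $p$ in an open stratum, let $Q(p)$ be the set of $u\in P(p)$ such that $\ell_u(p)\ge\ell_u(q)$ for all $q\in\M$ of these kinds. This set takes over the role that the log-normal polytope plays in \cite{AH}.

\begin{cor}\label{cor:Q}
The set $Q(p)$ is a polytope with $V(p)\subset Q(p)\subset P(p)$. For general $p$, the cell $V(p)$ is semialgebraic if and only if $V(p)=Q(p)$.
\end{cor}

\begin{proof}
The parallel points $q$ in a given stratum form a semialgebraic set. For every $u\in L_p$, the function $\ell_u$ is constant on each of its finitely many components. So they contribute finitely many inequalities. Next, suppose $W$ satisfies (\ref{eq:slab}). The functionals $u\mapsto u\cdot x$ on $L_p$, for $x\in W$, span a space of dimension at most two. Every closed convex cone in a plane is polyhedral, so any set of these functionals cuts out a polyhedral cone in $L_p$. Hence $Q(p)$ is a polytope.

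If $p$ is general and $V(p)$ is semialgebraic, then it is a polytope by Theorem \ref{thm:main}. It is then cut out of $P(p)$ by the inequalities of its facets, and these hold on $Q(p)$ by Theorem \ref{thm:facets}.
\end{proof}

\begin{example}\label{ex:kinds}
In a finite model, all points are parallel. If $\M$ is invariant under exchanging two coordinates, say the first two, then the image $q$ of $p$ satisfies $\log(q/p)\in\R(e_1-e_2)$. Facets on such hyperplanes appear in \cite[Section 6]{FSW}. For slabs, suppose $\log\M$ lies in an affine space of dimension $d+2$. The preceding proof shows that the cell of every smooth point of local dimension $d$ is a polytope. In particular, this applies to every hypersurface in a toric model.
\end{example}

We say that $\M$ \textit{has a mirror} if there is a line $W$ such that every $p$ in some nonempty open subset of $\M$ admits a point $q\in\M\setminus\{p\}$ with $\log(q/p)\in W$. The bisector of $p$ and $q$ is then the fixed hyperplane $W^\perp$, so this is a reflection symmetry of the model. For curves without such symmetries we obtain a complete list.

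\begin{cor}\label{cor:curves}
Let $\M$ be a one-dimensional Nash manifold with irreducible Zariski closure. Suppose that $\M$ has no mirror, and that for general $p$ there is no $q\ne p$ with $T_q=T_p$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] All cells are semialgebraic.
\item[(ii)] All cells are polytopes.
\item[(iii)] Either $\M$ satisfies condition (a) of Theorem \ref{thm:motzkin}, or $\log\M$ lies in an affine space of dimension three.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:motzkin} and Example \ref{ex:kinds} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i), and take the components of $\M$ as strata. If no slab occurs in Theorem \ref{thm:facets}, then general cells have no facets. They equal their log-normal polytopes by Theorem \ref{thm:main}, and (a) holds by Remark \ref{rem:open}.

If a slab $W$ occurs, then $T_p\subset W$ along an arc of $\M$, and $\dim W\le3$. Fix a point $p_0$ of the arc. Lemma \ref{lem:log}, with $g=p/p_0$, $\Lambda=W^\perp$ and $e=0$, shows that the logarithm of the arc lies in a translate of a rational subspace of $W$. This condition is given by binomial equations. By irreducibility they hold on all of $\M$.
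\end{proof}

For typical models of codimension at least two, a dimension count rules out facets.

\begin{theorem}\label{thm:ci}
Fix $k\ge2$ with $d=n-1-k\ge1$, and fix $k$ degrees, each at least three. Let $f=(f_1,\dots,f_k)$ be general real polynomials of these degrees on the affine span of $\Delta$, and suppose $\M=\{f=0\}\cap\Delta$ is nonempty. Then the whole of $\partial V(p)$ is transcendental for general $p\in\M$. In particular, all cells are semialgebraic if and only if $\M$ satisfies condition (a) of Theorem \ref{thm:motzkin}.
\end{theorem}

\begin{proof}
For general $f$, the Jacobian has rank $k$ on $\M$ by Sard's theorem, and we take the components of $\M$ as strata. Let $D$ be the dimension of the space of all $f$. Consider the definable set of triples $(f,p,q)$ in which $p\ne q$ are regular zeros of $f$ in $\Delta$ satisfying (\ref{eq:facet}).

For fixed $p\neq q$, the values and first derivatives of $f$ at $p$ and $q$ can be prescribed independently, because the degrees are at least three. Vanishing at both points imposes $2k$ conditions. By (\ref{eq:gibbs}), the space $(T_p+\R x)\cap q^\perp$ has dimension $d$, so (\ref{eq:facet}) forces it to equal $T_q$. This imposes $\dim\mathrm{Gr}(d,\R^{n-1})=dk$ further conditions. The set of triples therefore has dimension at most
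\[
D+2(n-1)-2k-dk=D+d(2-k)\le D .
\]
So a general $f$ admits only finitely many pairs $(p,q)$. By Theorem \ref{thm:main} and Lemma \ref{lem:facet}, a general cell has no facets, and its boundary is transcendental. The last claim follows from Theorem \ref{thm:motzkin} and Remark \ref{rem:open}.
\end{proof}

\section{Mixtures of two binomial distributions}\label{sec:mix}

Let $\M_N\subset\Delta_N$ be the closure of the coin model from the introduction, with states $i=0,\dots,N$. For $N\le4$, the cells of its smooth points are polytopes by Example \ref{ex:kinds}.

\begin{theorem}\label{thm:mix}
Let $N\ge5$. For general $p\in\M_N$, the whole of $\partial V(p)$ is transcendental. Thus $V(p)$ either equals its log-normal polytope or is not semialgebraic. The second case holds on a nonempty open subset of $\M_N$.
\end{theorem}

We begin by describing the strata. Every point of $\M_N$ has the form
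\[
p_i=\binom Ni e^{a+bi+\varphi_i}.
\]
The open dense stratum $S_3$ consists of the proper mixtures with $0<\theta_1<\theta_2<1$. There $\varphi_i=\log(1+\beta t^i)$ with $\beta>0$ and $t>1$. The set $S_2$ consists of two strata, in which one of the coins is deterministic. There $\varphi=(\log\gamma)e_0$ or $\varphi=(\log\gamma)e_N$ with $\gamma>1$. The stratum $S_1$ consists of the binomial distributions, with $\varphi=0$. We call $(\beta,t)$ or $\gamma$ the \textit{shape} of the point. The shape and the mean $\mu=\sum_i ip_i$ are Nash coordinates on each stratum.

Put $\iota=(0,1,\dots,N)$ and $w_i=\beta t^i/(1+\beta t^i)$. The space $\hat T_p=T_p+\R\one$ depends only on the shape. It equals
\[
\spn(\one,\iota,w,\iota w)\ \text{ on }S_3,\qquad \spn(\one,\iota,e_0)\ \text{ or }\ \spn(\one,\iota,e_N)\ \text{ on }S_2 .
\]
A point $u\in\Delta_N$ lies in $L_p$ exactly when $u-p\perp\hat T_p$. In that case $u$ and $p$ have the same mean.

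We use the following classical bound \cite[Part V, Problem 75]{PS}. A function $\sum_jA_j(y)t_j^y$, with nonzero real polynomials $A_j$ and distinct $t_j>0$, has fewer than $\sum_j(1+\deg A_j)$ real zeros. For instance, it shows that $\dim\hat T_p=4$ on $S_3$.

\begin{lemma}\label{lem:shapes}
Let $N\ge5$, $p\in S_3$ and $q\in S_2\cup S_3$. If $\hat T_q\subset\hat T_p$, then $q\in S_3$ and $q$ has the same shape as $p$. Moreover, $\dim(\hat T_p+\hat T_q)=6$ for all pairs of shapes in $S_3$ outside a proper algebraic subset.
\end{lemma}

\begin{proof}
The elements of $\hat T_p$ are the vectors $A(i)+B(i)w_i$ with polynomials $A,B$ of degree at most one. If such a vector is $e_0$ or $e_N$, then $A(y)+(A(y)+B(y))\beta t^y$ has $N>3$ zeros. This forces $A=B=0$, which is absurd. So $q\in S_3$, and we mark its quantities with primes.

Write $w'_i=A(i)+B(i)w_i$ and $iw'_i=\tilde A(i)+\tilde B(i)w_i$. Then
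\[
(yA-\tilde A)+(yA-\tilde A+yB-\tilde B)\beta t^y
\]
has $N+1\geq6$ zeros and coefficients of degree at most two. So it vanishes identically, and $A$ and $B$ are constants. After clearing denominators, $w'_y-A-Bw_y$ becomes a sum of at most four exponentials in $y$ with at least six zeros. It therefore vanishes for all real $y$. Letting $y\to\pm\infty$ gives $A=0$ and $B=1$, so the shapes agree.

For the last claim, let $t\to\infty$. If $\beta=1$, then $\one-w\to\frac12e_0$ and $t\iota(\one-w)\to e_1$. If $\beta=t^{-N}$, then $w\to\frac12e_N$ and $t(N\one-\iota)w\to e_{N-1}$. The vectors $\one,\iota,e_0,e_1,e_{N-1},e_N$ are independent for $N\ge5$. So the rank is $6$ for some pair of shapes, and hence outside a proper algebraic subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
For the first claim, by Theorem \ref{thm:main} it suffices to show that general cells have no facets. Suppose otherwise. By Theorem \ref{thm:main}(iii), Lemma \ref{lem:facet} and definable choice, there are an open set $U\subset S_3$ and an analytic map $p\mapsto q$ from $U$ to a single stratum, such that $q$ is a rival of $p$ along a facet and (\ref{eq:facet}) holds. We take $U$ to be a box in the coordinates $(\beta,t,\mu)$. We write $\varphi'$ for the vector $\varphi$ of $q$.

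First, $q\notin S_1$, by the gradient criterion for mixtures \cite{Lindsay}. Indeed, if a binomial distribution $q$ is an MLE of $u$, then the derivative of $\ell_u$ at $q$ towards every binomial distribution is nonpositive. By strict concavity, $q$ is the only maximizer on their closed convex hull, which contains $\M_N$.

The points $p$ and $q$ are distinct and have the same mean. So $\hat T_q\not\subset\hat T_p$ by Lemma \ref{lem:shapes}. Together with (\ref{eq:facet}), this gives
\begin{equation}\label{eq:five}
L_p\cap L_q=L_p\cap x^\perp,\qquad \dim(\hat T_p+\hat T_q)=5,\qquad \varphi'-\varphi\in\hat T_p+\hat T_q .
\end{equation}

\textit{Case 1: the shape of $q$ does not depend on $\mu$.} Fix $(\beta,t)$. Then $p(\mu)$ and $q(\mu)$ are Nash curves. Lemma \ref{lem:log}, with $e=0$ and $\Lambda=L_p\cap L_q$, shows that $x(\mu')\perp\Lambda(\mu)$ for all $\mu,\mu'$. A difference $x(\mu')-x(\mu'')$ has the form $c\one+c'\iota$, and $\Lambda(\mu)$ contains a distribution of mean $\mu$. So $c+c'\mu=0$ for all $\mu$ in an interval, and $x$ is constant. Now $\sum_i(e^{x_i}-1)p_i(\mu)=0$ for all these $\mu$. Up to a positive factor, this is a polynomial identity in $e^b$. It forces $x=0$, a contradiction.

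\textit{Case 2: the shape of $q$ depends on $\mu$.} Shrink $U$ so that its derivative in $\mu$ never vanishes. We may then assume that the pairs of shapes of $p$ and $q$ form a connected three-dimensional analytic manifold $\Gamma$. It lies in the semialgebraic set of pairs with $\dim(\hat T_p+\hat T_q)=5$. That set has dimension at most three. This is clear if $q\in S_2$, and it follows from Lemma \ref{lem:shapes} if $q\in S_3$.

Apply Lemma \ref{lem:log} with $e=0$, $g=e^{\varphi'-\varphi}$ and $\Lambda=(\hat T_p+\hat T_q)^\perp$. This is allowed by (\ref{eq:five}), and $\dim\Lambda=N-4\ge1$. Let $E$ be the span of all the spaces $\Lambda$ along $\Gamma$. We obtain
\begin{equation}\label{eq:E}
v\cdot\varphi'=v\cdot\varphi\quad\text{on $\Gamma$, for all }v\in E.
\end{equation}
Put $f_v(\beta,t)=v\cdot\varphi=\sum_iv_i\log(1+\beta t^i)$. For $v\ne0$, the rational function $\beta\,\partial_\beta f_v=v\cdot w$ is not identically zero, since the $w_i$ have distinct poles.

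If $q\in S_2$, then every $v\in E$ is orthogonal to $\varphi'\in\hat T_q$. So (\ref{eq:E}) makes $f_v$ vanish on an open set, which is impossible. Hence $q\in S_3$. If $\dim E=1$, then $E=\Lambda$ is orthogonal to $w$ on an open set, which is also impossible. So $\dim E\ge2$.

Let $j$ be the smallest coordinate that does not vanish on $E$. Choose $v,\tilde v\in E$ with $v_j\ne0$, $\tilde v_j=0$ and $\tilde v\ne0$. Fix $(\beta,t)$ and vary $\mu$. By (\ref{eq:E}), the shape of $q$ traces a curve on which the map $(f_v,f_{\tilde v})$ has the constant value $(f_v,f_{\tilde v})(\beta,t)$. So this map sends an open set into its critical values. By Sard's theorem, the rational form $df_v\wedge df_{\tilde v}$ vanishes identically. Its residue along the curve $\beta=-t^{-j}$ gives
\[
v_j\sum_{i>j}\tilde v_i\,d\log(1-t^{i-j})=0 .
\]
But if $i$ is the largest index with $\tilde v_i\ne0$, then the left side has a pole at every primitive root of unity of order $i-j$. This contradiction proves the first claim.

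It remains to find an open set on which $V(p)\ne P(p)$. Fix $\theta_1<\theta_2$, put $s_j=\theta_j/(1-\theta_j)$, and write
\[
r(z)=(z-s_1)^2(z-s_2)^2=\sum_{i=0}^Nr_iz^i .
\]
Let $p$ be the mixture with weight $\varepsilon$ on $\theta_2$. For a fixed small $\delta>0$, set $u_i=p_i\big(1+\delta r_i/\binom Ni\big)$. The vector $p$ and the tangent vectors at $p$ are combinations of the vectors $\binom Nis_j^i$ and $\binom Ni is_j^i$. Since $r$ has double roots at $s_1$ and $s_2$, it follows that $u\in P(p)$.

As $\varepsilon\to0$, we have $p\to p^0=\Bin(N,\theta_1)$ and $u\to u^0\in\Delta_N$. For $\theta\in(0,1)\setminus\{\theta_1,\theta_2\}$, the derivative of $\ell_{u^0}$ at $p^0$ towards $\Bin(N,\theta)$ is
\[
\delta(1-\theta)^N\,r\big(\theta/(1-\theta)\big)>0 .
\]
So some $q\in\M_N$ has $\ell_{u^0}(q)>\ell_{u^0}(p^0)$. By continuity, $u\notin V(p)$ for small $\varepsilon$. As in Remark \ref{rem:open}, the condition $V(p)\neq P(p)$ is open in $S_3$.
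\end{proof}

\textbf{Some open questions.} Our proof of Theorem \ref{thm:facets} does not give an algorithm for finding the subspaces $W_j$, and it would be useful to read them off from the equations of the model. Theorem \ref{thm:mix} concerns general points of the mixture model. It does not decide the particular rational point plotted in \cite{AH}, where the computation is made on the Zariski closure. We also do not know whether the cells that are semialgebraic but not polytopes can occur along a hypersurface of a smooth model. Finally, Alexandr and Ho\c{s}ten \cite{AHo} conjecture that the cells of unrestricted Gaussian correlation models are not semialgebraic. The Gaussian likelihood contains a single logarithm, so Theorem \ref{thm:ax} may be relevant there as well.

\end{document}
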